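\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\Qpbar}{\overline{\IQ}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Serban's theorem on families of Bianchi modular forms]{A short proof of Serban's theorem on $p$-adic families of Bianchi modular forms}
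\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Serban proved that an ordinary $p$-adic family of Bianchi modular forms can have infinitely many classical points only if its weights run along a formal torus. We give a short proof of this theorem by counting points on the translates of a single torus. Noetherianity bounds the count from above, uniformly in the translate, and Galois conjugation bounds it from below. No theorem of Manin--Mumford or Tate--Voloch type is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An ordinary $p$-adic family of modular forms over $\IQ$ specializes to a classical form at every arithmetic weight. Over an imaginary quadratic field $F$, where such families were constructed by R. Taylor \cite{Taylor} and H. Hida \cite{Hida93,Hida94}, classical specializations can be scarce. Weight space has two variables, a family lies over a curve in it, and cusp forms exist only in parallel weight. F. Calegari and B. Mazur \cite{CM} proposed an example of a family with finitely many classical points. As D. Loeffler explains in \cite{Loeffler}, to prove such a statement it is not enough to check that the curve differs from the line of parallel weights, because the nebentypus may vary independently at the two primes above $p$. This difficulty was overcome by V. Serban \cite{Serban}, and the purpose of this note is to give a simpler proof of his main theorem.

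Let $\calO$ be the ring of integers of a finite extension of $\IQ_p$, let $\Lambda=\calO[[X,Y]]$ be the ring of weights, and put $u=1+p$. For roots of unity $\zeta,\xi\in\mu_{p^\infty}$, let $P_{k,\zeta,\xi}$ be the point of $\Spec(\Lambda)$ given by
$$1+X=u^k\zeta,\qquad 1+Y=u^k\xi.$$
A cusp form of weight $k$ lies over such a point, with $(\zeta,\xi)$ recording its nebentypus. As in \cite[Theorem 3.2]{Serban}, the nebentypus is measured relative to that of the form $\varphi$ below, so that $\varphi$ lies over $P_{k_\varphi,1,1}$.

\begin{theorem}[{Serban \cite[Theorems 1.1 and 3.2]{Serban}}]\label{thm:main}
Suppose that $F$ has class number one and that $p$ splits in $F$. Let $\varphi$ be a $p$-ordinary cohomological cuspidal eigenform on $\GL(2)/F$ of weight $k_\varphi$, and let $\calH$ be an ordinary cuspidal family through $\varphi$. Let $D\subseteq\Spec(\Lambda)$ be an irreducible component of the support of $\calH$ containing $P_{k_\varphi,1,1}$. Then one of the following holds.
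\begin{enumerate}
\item $D$ contains the diagonal $X=Y$, and with it every parallel weight.
\item $D$ has only finitely many classical points.
\item No point $P_{k,\zeta,\xi}$ with $k\neq k_\varphi$ lies on $D$, and there is a one-dimensional formal subtorus $\calT\subset\widehat{\IG}_m^2$ over $\IZ_p$ such that the classical points of $D$ are exactly the $P_{k_\varphi,\zeta,\xi}$ with $(\zeta-1,\xi-1)\in\calT(\Qpbar)$. Infinitely many of them have non-parallel nebentypus, that is, $\zeta\neq\xi$.
\end{enumerate}
\end{theorem}

The proof in \cite{Serban} lets the weights converge $p$-adically, so that classical points on $D$ give torsion points close to a translate of $D$. It then invokes the main theorem of \cite{Serban18}, a lower bound of Tate--Voloch type for the values of a power series at torsion points. A second route is provided by Serban's later theorem on division points \cite[Theorem 1.1]{Serban21}. Like \cite{Serban20}, that paper follows a method of J. Boxall \cite{Boxall}: one realizes the stabilizer of a formal subscheme as a formal group, intersects the subscheme with its translates, and argues by induction on the dimension. Related rigidity statements are due to P. Monsky \cite{Monsky}, to Hida \cite[Section 4]{Hida14}, and to R. Pollack and Serban \cite{PS}.

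We replace these tools by two short counts on the curves $1+Y=c(1+X)^N$. For a fixed slope $N\in\IZ_p$, such a curve either lies in $D$ or meets it in a number of points bounded \emph{independently of $c$} (Lemma \ref{lemma:few}). If $D$ has infinitely many classical points, then for a suitable slope these curves contain arbitrarily many of them (Lemma \ref{lemma:many}). The weight affects only the constant $c$. It therefore never has to be approximated, and no distance estimate, stabilizer or induction is needed. We also dispense with Hida's theorem that the support has pure codimension one \cite[Theorem 6.2]{Hida94}, which is used in \cite{Serban}.

The individual ingredients are known. Choosing $N$ by compactness and changing variables accordingly comes from \cite[Section 2]{Serban18}, which in turn credits \cite[Section 2]{Monsky} for some of its results. Viewing Galois conjugates as translates by torsion points is the starting point of \cite{Boxall,Serban20,Serban21}, and playing Galois orbits against an intersection bound goes back to the proofs of Y. Ihara, J.-P. Serre and J. Tate reported by S. Lang \cite{Lang}. Using Noetherianity to make Weierstrass preparation uniform in a parameter is a device familiar from the work of J. Denef and L. van den Dries \cite{DvdD}. Our contribution is the observation that this uniformity absorbs the varying weight and finishes the proof at once.

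Section \ref{sec:setup} recalls the facts about families that translate Theorem \ref{thm:main} into a statement on power series. The theorem is proved in Section \ref{sec:criterion}. Section \ref{sec:explicit} records the resulting test for finiteness.

\section{Setup}\label{sec:setup}
Let $E\subset\Qpbar$ be the fraction field of $\calO$ and put $G_E=\Gal(\Qpbar/E)$. The disc $U=\{t\in\Qpbar: |t-1|<1\}$ is a multiplicative $\IZ_p$-module, with $t^N$ given by the binomial series. Its torsion subgroup is $\mu_{p^\infty}$, and $u^{\IZ_p}$ is a free submodule of rank one, also when $p=2$. A pair $(x,y)\in U^2$ defines a point of $\Spec(\Lambda)$, namely the kernel of evaluation at $(x-1,y-1)$. This kernel determines the minimal polynomials of $x$ and $y$ over $E$, so only finitely many pairs define the same point. For $\phi\in\Lambda$ we set
$$V(\phi)=\{(x,y)\in U^2:\phi(x-1,y-1)=0\}.$$
Since $G_E$ acts by isometries and fixes the coefficients of $\phi$, it preserves $V(\phi)$.

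We use two consequences of Weierstrass preparation and division \cite[Proposition 7.2 and Theorem 7.3]{Washington}. Let $L/\IQ_p$ be finite and let $f=\sum a_iT^i\in\calO_L[[T]]$.
\begin{itemize}
\item[(W1)] If $|a_e|=\max_i|a_i|>0$, then $f$ has at most $e$ zeros in the open unit disc of $\Qpbar$.
\item[(W2)] If $f(z)=0$ with $|z|<1$, then the minimal polynomial of $z$ over $L$, which is distinguished, divides $f$ in $\calO_L[[T]]$.
\end{itemize}

Now let $F$ and $p$ be as in Theorem \ref{thm:main}, so that $\calO_p:=\calO_F\otimes\IZ_p=\IZ_p\times\IZ_p$. We identify $\Lambda$ with the completed group ring of the open subgroup $u^{\IZ_p}\times u^{\IZ_p}$ of $\calO_p^\times$, with $1+X$ and $1+Y$ corresponding to $(u,1)$ and $(1,u)$. An \emph{arithmetic weight} is a character
$$\calO_p^\times\to\Qpbar^\times,\qquad (a,b)\mapsto a^kb^{k'}\varepsilon(a,b),$$
with integers $k,k'\geq0$ and $\varepsilon$ of finite order. Equivalently, it is a continuous character which induces on $\Lambda$ the evaluation at a pair $(u^k\zeta,u^{k'}\xi)$ with $\zeta,\xi\in\mu_{p^\infty}$.

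Fix a torsion-free congruence subgroup $\Gamma\subset\SL_2(\calO_F)$ of level prime to $p$. Write $S_{k,k',\varepsilon}$ for the ordinary part of the parabolic cohomology
$$H^1_P\bigl(\Gamma\cap\Gamma_0(p^\alpha),\ \Sym^k\otimes\overline{\Sym^{k'}}\otimes\varepsilon\bigr)$$
over $\Qpbar$, where $\alpha\geq1$ and the conductor of $\varepsilon$ divides $p^\alpha$. Let $\IT$ be the universal ordinary cuspidal Hecke algebra of tame level $\Gamma$, which is an algebra over $\calO[[\calO_p^\times]]$. The following foundational results are our only automorphic input.

\begin{theorem}[Hida, Harder]\label{thm:hida}\leavevmode
\begin{enumerate}
\item $\IT$ is a finitely generated $\Lambda$-module.
\item The homomorphisms $\IT\to\Qpbar$ over the arithmetic weight $(k,k',\varepsilon)$ are exactly the Hecke eigensystems occurring in $S_{k,k',\varepsilon}$.
\item $S_{k,k',\varepsilon}=0$ if $k\neq k'$. The eigensystems in $S_{k,k,\varepsilon}$ are those of the ordinary cusp forms of weight $k$, nebentypus $\varepsilon$ and the given level.
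\end{enumerate}
\end{theorem}
For the first two parts see \cite[Theorems I, II and 5.1]{Hida93} and \cite[Theorem 3.2]{Hida94}, and for the third see \cite[Section 3.6]{Harder}.

By a \emph{family through $\varphi$} we mean any quotient $\calH$ of $\IT$ through which the eigensystem of $\varphi$ factors. This covers both the local and the irreducible components of $\IT$. A point of $\Spec(\Lambda)$ is \emph{classical} if some homomorphism $\calH\to\Qpbar$ over it is the eigensystem of a cohomological cusp form of the corresponding weight and nebentypus.

\begin{cor}\label{cor:classical}
The classical points are exactly the points $P_{k,\zeta,\xi}$ with $k\in\IZ_{\geq0}$ that lie in the support of $\calH$.
\end{cor}
\begin{proof}
Classical points lie in the support and have this form by Theorem \ref{thm:hida}(3). Conversely, $\calH$ is finite over $\Lambda$, so by lying over, evaluation at a point $P_{k,\zeta,\xi}$ of the support extends to a homomorphism $\calH\to\Qpbar$. This comes from a cusp form by Theorem \ref{thm:hida}(2) and (3).
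\end{proof}

We take $\calO$ to contain the values of the nebentypus of $\varphi$. Multiplying $1+X$ and $1+Y$ by suitable roots of unity then places $\varphi$ over $P_{k_\varphi,1,1}$, and leaves Corollary \ref{cor:classical} unchanged.

\section{Algebraic criterion}\label{sec:criterion}
Call a pair in $U^2$ \emph{special} if it has the form $(u^k\zeta,u^k\xi)$ with $k\in\IZ_p$ and $\zeta,\xi\in\mu_{p^\infty}$. The triple $(k,\zeta,\xi)$ is determined by the pair. We reprove the following rigidity statement, which is \cite[Proposition 3.1]{Serban}.

\begin{prop}\label{prop:rigid}
Let $\phi\in\Lambda$ be such that $V(\phi)$ contains infinitely many special pairs. After possibly exchanging $X$ and $Y$, there is $N\in\IZ_p$ with the following properties.
\begin{enumerate}
\item For some special pair $(x_0,y_0)$, the set $V(\phi)$ contains $(x_0t,y_0t^N)$ for every $t\in U$.
\item If $\phi$ is irreducible and $\phi(0,0)=0$, then $\phi$ is a unit multiple of $(1+X)^N-(1+Y)$.
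\end{enumerate}
\end{prop}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale $1+X$ and $1+Y$ by $u^{-k_\varphi}$. This moves $\varphi$ to the origin and $P_{k,\zeta,\xi}$ to the special pair $(u^{k-k_\varphi}\zeta,u^{k-k_\varphi}\xi)$. Let $\iq\subset\Lambda$ be the prime ideal of $D$. If $\iq=0$ we are in case (1), so assume that $\iq\neq0$ and that $D$ has infinitely many classical points. These are special by Corollary \ref{cor:classical}.

A nonzero prime ideal of a Noetherian domain contains an irreducible element. Applying Proposition \ref{prop:rigid}(2) to such an element of $\iq$ shows that $(1+X)^N-(1+Y)\in\iq$, after possibly exchanging the variables. For any $f\in\iq$, the series $f(X,(1+X)^N-1)$ then has infinitely many zeros, so it is zero by (W1). Hence
\begin{equation}\label{eq:ideal}
\iq=\bigl((1+X)^N-(1+Y)\bigr).
\end{equation}
If $N=1$ we are in case (1). Suppose $N\neq1$, and let $\calT$ be the formal subtorus $1+Y=(1+X)^N$. The point $P_{k,\zeta,\xi}$ lies on $D$ if and only if
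$$u^{(k-k_\varphi)(N-1)}=\xi\zeta^{-N}.$$
As $u^{\IZ_p}\cong\IZ_p$ is torsion-free, this says that $k=k_\varphi$ and $\xi=\zeta^N$. All these points are classical by Corollary \ref{cor:classical}, and $\zeta^N=\zeta$ for only finitely many $\zeta$. This is case (3).
\end{proof}

To prove Proposition \ref{prop:rigid} we count points on the curves
$$C_{N,c}=\{(x,cx^N):x\in U\}\qquad(N\in\IZ_p,\ c\in U).$$
Given $N$, put $Z=(1+Y)(1+X)^{-N}-1$. Since $1+Y=(1+Z)(1+X)^N$, we have $\Lambda=\calO[[X,Z]]$, and $C_{N,c}$ is the curve $Z=c-1$. Let $g_c$ be the minimal polynomial of $c-1$ over $E$. We begin with the upper bound.

\begin{lemma}\label{lemma:few}
Let $\phi\in\Lambda$ and $N\in\IZ_p$. There is an integer $d\geq0$ such that for every $c\in U$, either $V(\phi)\cap C_{N,c}$ has at most $d$ elements or $g_c(Z)$ divides $\phi$.
\end{lemma}
\begin{proof}
Write $\phi=\sum_{i\geq0}b_i(Z)X^i$. As $\calO[[Z]]$ is Noetherian, there is $d$ such that every $b_i$ lies in the ideal $(b_0,\dots,b_d)$. For all $c\in U$ and all $i$ we then have
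$$|b_i(c-1)|\leq\max_{0\leq j\leq d}|b_j(c-1)|.$$
The restriction of $\phi$ to $C_{N,c}$ is the series $\sum_i b_i(c-1)X^i\in\calO_{E(c)}[[X]]$. If it is nonzero, it has at most $d$ zeros by (W1). If it is zero, then $g_c$ divides every $b_i$ by (W2).
\end{proof}

The lower bound does not involve $\phi$.

\begin{lemma}\label{lemma:many}
Let $\Sigma$ be an infinite $G_E$-stable set of special pairs. After possibly exchanging the coordinates, there is $N\in\IZ_p$ such that $\sup_{c\in U}\#(\Sigma\cap C_{N,c})=\infty$.
\end{lemma}
\begin{proof}
If only finitely many $(\zeta,\xi)$ occur in $\Sigma$, then $\Sigma$ is covered by finitely many curves $C_{1,\xi/\zeta}$, and we take $N=1$.

Otherwise, after possibly exchanging the coordinates, infinitely many of the $(\zeta,\xi)$ have $\xi$ equal to a power of $\zeta$. By compactness of $\IZ_p$, the set $\Sigma$ then contains a sequence
$$(x_j,y_j)=(u^{k_j}\zeta_j,\ u^{k_j}\zeta_j^{a_j})$$
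in which the order of $\zeta_j$ tends to infinity and the integers $a_j$ converge to some $N\in\IZ_p$. Since $E/\IQ_p$ is finite, the image of the cyclotomic character of $G_E$ contains $1+p^r\IZ_p$ for some $r\geq1$.

Given $m$, choose $j$ such that $\zeta_j$ has order at least $p^{m+r}$ and $a_j\equiv N\pmod{p^m}$. Every $\eta\in\mu_{p^m}$ is a power of $\zeta_j^{p^r}$, so $\eta\zeta_j=\sigma(\zeta_j)$ for some $\sigma\in G_E$. As $\sigma$ fixes $u^{k_j}$, the set $\Sigma$ contains
$$\sigma(x_j,y_j)=(\eta x_j,\eta^{a_j}y_j)=(\eta x_j,\eta^Ny_j).$$
These $p^m$ distinct pairs all lie on $C_{N,c}$ with $c=y_jx_j^{-N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Apply Lemma \ref{lemma:many} to the set of all special pairs in $V(\phi)$ to obtain $N$, and then Lemma \ref{lemma:few} to obtain $d$. Some curve $C_{N,c}$ contains more than $d$ special pairs of $V(\phi)$, so $g_c(Z)$ divides $\phi$. In particular $C_{N,c}\subseteq V(\phi)$, which gives (1).

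The distinguished polynomial $g_c(Z)$ is not a unit. So if $\phi$ is irreducible, it is a unit multiple of $g_c(Z)$. If moreover $\phi(0,0)=0$, then $g_c(0)=0$, and therefore $g_c(Z)=Z$. This gives (2).
\end{proof}

\section{Explicit consequences}\label{sec:explicit}
Theorem \ref{thm:main} reduces finiteness to an inspection of finitely many spaces of cusp forms. We state the test for completeness; compare \cite[Corollary 4.1]{Serban}.

\begin{cor}\label{cor:test}
In the setting of Theorem \ref{thm:main}, suppose that there are integers $k\geq0$ and $i\geq1$ such that neither $P_{k,1,1}$ nor any point $P_{k_\varphi,\zeta,\xi}$ with $(\zeta,\xi)$ of exact order $p^i$ is classical. Then $D$ has only finitely many classical points.
\end{cor}
\begin{proof}
In case (1) the point $P_{k,1,1}$ is classical by Corollary \ref{cor:classical}. In case (3) the torus $\calT$ has a point of exact order $p^i$, which gives a classical point.
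\end{proof}

This test and the equation \eqref{eq:ideal} are the rigidity input for Serban's three examples with $F=\IQ(\sqrt{-2})$ and $p=3$ \cite[Theorem 1.2]{Serban}. Those examples also rest on the machine computations in \cite[Section 4]{Serban}, which we have not repeated.

\begin{remark}
In case (3) the slope $N$ in \eqref{eq:ideal} is not a nonnegative rational number. Indeed, if $N=b/a$ with integers $a\geq1$, $b\geq0$ and $a\neq b$, then $D$ contains an arithmetic weight with $(k,k')=(k_\varphi+a,k_\varphi+b)$. By lying over, this contradicts Theorem \ref{thm:hida}. The argument does not exclude other slopes, and so does not answer the question raised in \cite{Serban} of whether case (3) can be removed.
\end{remark}

\end{document}
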